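\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mr}{Main Result}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{(M,\omega)}
\newcommand{\comp}{\left(M,\omega,T,\Phi\right)}
\DeclareMathOperator{\Td}{Td}

\title[The topology of positive complexity one spaces]{On the topology of
  positive complexity one spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Sabatini and Sepe showed that a closed complexity one space that is
  positive (e.g. positive monotone) is simply connected, has no odd
  rational cohomology and has Todd genus one. Building on a counting
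  argument of Lindsay and Panov, we give a short proof of this theorem.
  It uses neither the moment polytope, nor reduced spaces, nor the
  Duistermaat-Heckman function. The only inequality that it needs comes
  from Stokes' theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
Smooth Fano varieties are simply connected and have Todd genus one. It
is natural to ask how much of this survives for their symplectic
analogs. Simple connectedness can fail (see \cite{fp_hyp}), but Sabatini
and Sepe \cite{ss} proved that both properties hold in the presence of a
large enough torus symmetry. In this paper we give a simpler proof of
their theorem.

We begin with the terminology, which is that of \cite{ss}. Symplectic
manifolds are connected, and $c_1$ stands for the first Chern class of
the tangent bundle.

\begin{definition}\label{defn:conditions}
  Let $\sm$ be a closed symplectic manifold and let $J$ be a compatible
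  almost complex structure. We call $\sm$
  \begin{itemize}[leftmargin=*]
  \item {\em positive monotone} if $c_1$ is a positive multiple of
    $[\omega]$, and
  \item {\em symplectic Fano with respect to $J$} if $c_1$ is positive
    on every non-zero homology class represented by a $J$-holomorphic
    curve.
  \end{itemize}
\end{definition}

\begin{definition}\label{defn:complexity}
  A {\em Hamiltonian $T$-space} $\comp$ consists of a symplectic
  manifold, an effective Hamiltonian action of a compact torus $T$, and
  a moment map $\Phi : M \to \mathrm{Lie}(T)^*$. It is a {\em complexity
    one space} if $\dim M = 2\dim T + 2$.
\end{definition}

The theorem in question reads as follows.

\begin{mr}[Sabatini and Sepe \cite{ss}]
  Let $\comp$ be a closed complexity one space. Assume that $\sm$ is
  positive monotone, or that it is symplectic Fano with respect to some
  $T$-invariant compatible $J$. Then $\pi_1(M)$ is trivial,
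  $b_{2k+1}(M) = 0$ for all $k$, and the Todd genus $\Td(M)$ is $1$.
\end{mr}

The difficulty lies in excluding {\em fixed surfaces}, i.e.,
two-dimensional components of the fixed point set, of positive genus. To
do so it is enough to show that, if there are any, then one of them has
a normal bundle of non-positive degree. In \cite{ss} such a surface is
found at a minimum of the Duistermaat-Heckman function. That argument
uses the convexity theorem together with a study of the vertices and
edges of the moment polytope, Li's theorem on the fundamental groups of
reduced spaces \cite{li}, the log-concavity theorem of Cho and Kim
\cite{ck}, and Karshon's formula for the Duistermaat-Heckman function in
dimension four \cite{karshon}. We know of no other proof. The later
classification of monotone tall complexity one spaces in \cite{css}
quotes \cite{ss} for the vanishing of the genus. \\

Our strategy is to add up the degrees instead of looking for the right
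surface. The normal bundle of a fixed surface is a sum of line bundles.
Over the fixed surfaces of positive genus these line bundles come in
pairs, and each pair has non-positive total degree by Stokes' theorem.
None of the results listed in the previous paragraph is needed. Apart
from basic differential topology, we only use the Morse-Bott property of
the moment map of a circle action and the fixed point formula for the
Todd genus. Both are also used in \cite{ss}, after the fixed surfaces
have been shown to be spheres.

The idea of adding up degrees is due to Lindsay and Panov. In
\cite[Lemma 1.8]{lp} they sum along a cycle of four-dimensional isotropy
submanifolds, for circle actions in dimension six that have no weight
$\pm 1$ at any fixed surface. The four-dimensional input, Lemma
\ref{lemma:four} below, is also known (see \cite{karshon} and
\cite[Section 2]{lp}), and we include a direct proof. Fixed components
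are joined along isotropy submanifolds in a similar way by Guillemin and
Holm \cite{gh}, who assume that the weights are pairwise independent at
{\em every} fixed component; this can fail in complexity one. Our
contribution is to observe that, in complexity one and in any dimension,
the count of Lindsay and Panov goes through with no assumption on the
weights once their cycle is replaced by an involution, and that this
makes the moment polytope and the Duistermaat-Heckman function
unnecessary. \\

Section \ref{sec:basic} collects the standard facts that we quote. In
Section \ref{sec:surfaces} we prove the inequality for the sum of the
degrees (Lemma \ref{lemma:sum}), and in Section \ref{sec:proof} we
deduce the Main Result.

\section{Standard facts on closed Hamiltonian $T$-spaces}\label{sec:basic}
Let $\comp$ be a closed Hamiltonian $T$-space, equipped with a
$T$-invariant compatible almost complex structure $J$. We write $M^K$
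for the set of points fixed by a subgroup $K \subset T$. The first fact
is \cite[Lemma 5.53 and its proof]{mcduff}.

\begin{lemma}\label{lemma:submanifolds}
  If $K \subset T$ is a closed subgroup, then every component $X$ of
  $M^K$ is a closed $T$-invariant symplectic submanifold, and
  $T_pX = (T_pM)^K$ for all $p \in X$. In particular, $TX$ is preserved
  by $J$.
\end{lemma}

The set $M^T$ has finitely many components. If $F$ is one of them, then
$T$ acts on the fibers of the normal bundle $N_F$ through non-trivial
characters $T \to S^1$, the {\em weights} at $F$. We list them with
multiplicity, write them additively, and also view them as elements of
$\mathrm{Lie}(T)^*$. An isometry of a connected manifold is determined by
its value and its derivative at one point, so $T$ acts faithfully on the
fibers of $N_F$. Hence {\em the weights at $F$ span
  $\mathrm{Lie}(T)^*$}.

The remaining facts concern circle actions, whose weights are non-zero
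integers.

\begin{thm}\label{thm:circle}
  Consider a Hamiltonian $S^1$-action, not necessarily effective, on a
  closed symplectic manifold $\sm$. For a component $F$ of $M^{S^1}$,
  let $d_F$ be the number of negative weights at $F$.
  \begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
  \item With a suitable choice of sign, the moment map $H$ is a
    Morse-Bott function with critical set $M^{S^1}$ and with index
    $2d_F$ at $F$.
  \item Exactly one component $F_{\min}$ has no negative weights, and
    exactly one component $F_{\max}$ has no positive weights.
  \item $\Td(F_{\min}) = \Td(M) = \Td(F_{\max})$.
  \end{enumerate}
\end{thm}

For (a) and (b) see \cite{atiyah} or \cite[Section 5.5]{mcduff}; part
(b) holds because $M$ is connected and neither $H$ nor $-H$ has a
critical manifold of index one. Part (c) is the case $y=0$ of the formula
$\chi_y(M) = \sum_F (-y)^{d_F}\chi_y(F)$ of \cite[Section 5.7]{hirze},
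applied to the action and to its inverse. Recall that the Todd genus of
a point is $1$, and that of a surface of genus $g$ is $1-g$.

\section{Some properties of fixed surfaces of positive genus}\label{sec:surfaces}
We first treat dimension four, and then reduce the general case to it.

\subsection{Dimension four}
Here the degree of the normal bundle of a surface $\Sigma$ is its
self-intersection number $\Sigma\cdot\Sigma$.

\begin{lemma}\label{lemma:four}
  Let $X$ be a closed four-dimensional Hamiltonian $S^1$-space, and let
  $\Sigma \subset X$ be a fixed surface of genus $g>0$ and weight $1$.
  Then $X$ contains exactly one other fixed surface $\Sigma'$. It has
  genus $g$ and weight $-1$, and
  $$ \Sigma\cdot\Sigma + \Sigma'\cdot\Sigma' \leq 0. $$
\end{lemma}

\begin{proof}
  In the notation of Theorem \ref{thm:circle}, $\Sigma = F_{\min}$ and
  $\Sigma \neq F_{\max}$. Set $\Sigma' := F_{\max}$. Since
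  $\Td(\Sigma') = \Td(\Sigma) = 1-g \neq 1$, the component $\Sigma'$ is
  not a point, and so it is a surface of genus $g$. Its weight is
  negative, hence equal to $-1$ by effectiveness. Every other fixed
  component has weights of both signs, so it is a point $p$ whose
  weights $a_p,b_p$ satisfy $a_pb_p<0$. Thus it suffices to prove that
  \begin{equation}\label{eq:stokes}
    \Sigma\cdot\Sigma + \Sigma'\cdot\Sigma' = \sum_p \frac{1}{a_pb_p}.
  \end{equation}

  Let $V$ be the vector field generating the action of $S^1 = \R/\Z$.
  Choose disjoint invariant tubular neighborhoods $U_F$ of the fixed
  components, identified with the closed unit disc bundles of their
  normal bundles. On each $\partial U_F$ we define an invariant
  $1$-form $\theta$ with $\theta(V)=1$.
  \begin{itemize}[leftmargin=*]
  \item If $F$ is $\Sigma$ or $\Sigma'$, let $\psi$ be a connection form
    on the circle bundle $\partial U_F \to F$ with integral $1$ on each
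    fiber, and set $\theta = \pm\psi$ according to the weight. Since
    $-d\psi$ is the pullback of a form representing $c_1(N_F)$, we have
    $\int_{\partial U_F}\theta\wedge d\theta = -F\cdot F$.
  \item If $F$ is a point $p$, use polar coordinates on the two weight
    spaces in $\C^2$, and restrict to the unit sphere the form
    $$ \theta = \frac{1}{2\pi}\left(\frac{r_1^2\,d\varphi_1}{a_p} +
      \frac{r_2^2\,d\varphi_2}{b_p}\right). $$
    On $\C^2$ we have $d\theta\wedge d\theta =
    2\,\mathrm{vol}/(\pi^2a_pb_p)$, and the unit ball has volume
    $\pi^2/2$. Hence
    $\int_{\partial U_p}\theta\wedge d\theta = 1/(a_pb_p)$.
  \end{itemize}
  Let $W$ be the complement in $X$ of the interiors of the $U_F$. As $V$
  has no zeros on $W$, an invariant partition of unity extends $\theta$
  to an invariant $1$-form on $W$ with $\theta(V)=1$. By Cartan's
  formula, $\iota_V d\theta = 0$. Therefore the top degree form
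  $d\theta\wedge d\theta$ is annihilated by $\iota_V$, and so vanishes
  on $W$. Stokes' theorem now gives
  $\sum_F\int_{\partial U_F}\theta\wedge d\theta = 0$, which is
  \eqref{eq:stokes}.
\end{proof}

\begin{rmk}
  Equation \eqref{eq:stokes} is the localization formula for the
  equivariant cohomology class $1$, and the above derivation is Bott's
  method \cite{bott} in a very simple case. A reader who grants that
  formula needs only the first paragraph of the proof.
\end{rmk}

\subsection{The sum of the normal degrees}
Let $\comp$ be a closed complexity one space of dimension $2n$. The
weights at a component of $M^T$ span a space of dimension $n-1$, so there
are at least $n-1$ of them. It follows that {\em every component of
  $M^T$ is a point or a surface}, and that the $n-1$ weights at a fixed
surface $\Sigma$ are linearly independent. In particular,
$$ N_\Sigma = \bigoplus_\alpha L_{\Sigma,\alpha}, $$
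where $\alpha$ runs over the weights at $\Sigma$ and $L_{\Sigma,\alpha}$
is the complex line bundle on which $T$ acts through $\alpha$.

\begin{lemma}\label{lemma:sum}
  Let $\comp$ be a closed complexity one space and let $\mathcal{S}$ be
  the set of its fixed surfaces of a given genus $g>0$. Then
  $$ \sum_{\Sigma\in\mathcal{S}} \deg N_\Sigma \leq 0. $$
\end{lemma}

\begin{proof}
  Let $\mathcal{P}$ be the set of pairs $(\Sigma,\alpha)$, where
  $\Sigma\in\mathcal{S}$ and $\alpha$ is a weight at $\Sigma$. The sum
  in the statement equals $\sum_{\mathcal{P}} \deg L_{\Sigma,\alpha}$.

  Given $(\Sigma,\alpha)\in\mathcal{P}$, let $K \subset T$ be the kernel
  of the character $\alpha$, and let $X$ be the component of $M^K$ that
  contains $\Sigma$. The characters that are trivial on $K$ are the
  integer multiples of $\alpha$, and no other weight at $\Sigma$ is such
  a multiple. By Lemma \ref{lemma:submanifolds}, $X$ is therefore a
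  closed symplectic four-manifold in which $\Sigma$ has normal bundle
  $L_{\Sigma,\alpha}$. Identify $T/K$ with $S^1$ by means of $\alpha$.
  This circle acts on $X$ with weight $1$ at $\Sigma$, hence
  effectively, and a component of $\Phi|_X$ is a moment map for it. Its
  fixed point set $X\cap M^T$ is a union of components of $M^T$, because
  $X$ is a component of $M^K \supset M^T$.

  By Lemma \ref{lemma:four}, $X$ contains exactly one other fixed
  surface $\Sigma'$, the pair $(\Sigma',-\alpha)$ belongs to
  $\mathcal{P}$, and
  \begin{equation}\label{eq:pair}
    \deg L_{\Sigma,\alpha} + \deg L_{\Sigma',-\alpha} \leq 0.
  \end{equation}
  The pair $(\Sigma',-\alpha)$ gives rise to the same $K$ and the same
  $X$, so the map $(\Sigma,\alpha)\mapsto(\Sigma',-\alpha)$ is an
  involution of $\mathcal{P}$. Summing \eqref{eq:pair} over
  $\mathcal{P}$ yields
  $2\sum_{\mathcal{P}}\deg L_{\Sigma,\alpha}\leq 0$.
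\end{proof}

\section{Positivity and the proof of the Main Result}\label{sec:proof}
As in \cite{ss}, the hypotheses of the Main Result enter only through the
following weaker condition.

\begin{definition}[\cite{ss}]\label{defn:positive}
  We call a closed complexity one space {\em positive} if $c_1$ is
  positive on each of its fixed surfaces.
\end{definition}

\begin{lemma}\label{lemma:positive}
  Under either hypothesis of the Main Result, $\comp$ is positive.
\end{lemma}

\begin{proof}
  Let $\Sigma$ be a fixed surface. By Lemma \ref{lemma:submanifolds},
  $\int_\Sigma\omega>0$, which settles the positive monotone case. It
  also shows that $[\Sigma]\neq 0$. By the same lemma, $\Sigma$ is
  $J$-holomorphic for every $T$-invariant compatible $J$, which settles
  the symplectic Fano case.
\end{proof}

A connected CW complex without odd-dimensional cells is simply connected
and has no homology in odd degrees. Hence the Main Result follows from
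Lemma \ref{lemma:positive} and the next theorem.

\begin{thm}\label{thm:positive}
  If $\comp$ is a positive closed complexity one space, then
  \begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
  \item every component of $M^T$ is a point or a sphere,
  \item $\Td(M)=1$, and
  \item $M$ is homotopy equivalent to a finite CW complex all of whose
    cells have even dimension.
  \end{enumerate}
\end{thm}

\begin{proof}
  Suppose that there is a fixed surface of genus $g>0$. By Lemma
  \ref{lemma:sum}, some fixed surface $\Sigma$ of genus $g$ has
  $\deg N_\Sigma\leq 0$. Then
  $$ c_1[\Sigma] = 2-2g+\deg N_\Sigma \leq 2-2g \leq 0, $$
  contrary to positivity. This proves (i).

  As $M$ is compact, only finitely many subgroups of $T$ occur as
  stabilizers. Hence there is a homomorphism $S^1\to T$ with
  $M^{S^1}=M^T$, and we apply Theorem \ref{thm:circle} to the resulting
  action. By (i), $\Td(M)=\Td(F_{\min})=1$, which is (ii).

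  For (iii) we use the usual perturbation of the Morse-Bott function $H$
  (see, for instance, \cite{bh}). On each fixed sphere $F$ choose a
  Morse function $f_F$ with just two critical points, of indices $0$ and
  $2$. Pull it back to a small tubular neighborhood of $F$, and let
  $\rho_F$ be a cut-off function supported there and equal to $1$ near
  $F$. For small $\varepsilon>0$, the function
  $H+\varepsilon\sum_F\rho_Ff_F$ is Morse. Its critical points are the
  isolated fixed points $p$, of index $2d_p$, and two points on each
  fixed sphere $F$, of indices $2d_F$ and $2d_F+2$. All these indices
  are even. By \cite[Theorem 3.5]{milnor}, $M$ has the homotopy type of
  a CW complex with one $k$-cell for each critical point of index $k$,
  and (iii) follows.
\end{proof}

\begin{rmk}\label{rmk:general}
  Complexity one was used only through two of its consequences: the
  components of $M^T$ have dimension at most two, and at a fixed surface
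  of positive genus no weight is an integer multiple of another. Thus
  Theorem \ref{thm:positive} holds, with the same proof, for a closed
  Hamiltonian $T$-space of any complexity that has these two properties
  and on whose fixed surfaces $c_1$ is positive. Lemma \ref{lemma:sum}
  needs only the second property. In that form it contains
  \cite[Lemma 1.8]{lp}, where the two weights at a fixed surface are
  coprime integers different from $\pm1$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{atiyah}
  M.F. Atiyah,
  {\em Convexity and commuting Hamiltonians},
  Bull. London Math. Soc., {\bf 14}, no. 1, (1982), 1 -- 15.

\bibitem{bh}
  A. Banyaga, D.E. Hurtubise,
  {\em The Morse-Bott inequalities via a dynamical systems approach},
  Ergodic Theory Dynam. Systems, {\bf 29}, no. 6, (2009), 1693 -- 1703.

\bibitem{bott}
  R. Bott,
  {\em Vector fields and characteristic numbers},
  Michigan Math. J., {\bf 14}, (1967), 231 -- 244.

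\bibitem{css}
  I. Charton, S. Sabatini, D. Sepe,
  {\em Compact monotone tall complexity one $T$-spaces},
  (2023), arXiv:2307.04198.

\bibitem{ck}
  Y. Cho, M.K. Kim,
  {\em Log-concavity of complexity one Hamiltonian torus actions},
  C. R. Math. Acad. Sci. Paris, {\bf 350}, no. 17-18, (2012), 845 -- 848.

\bibitem{fp_hyp}
  J. Fine, D. Panov,
  {\em Hyperbolic geometry and non-K\"ahler manifolds with trivial
    canonical bundle},
  Geom. Topol., {\bf 14}, no. 3, (2010), 1723 -- 1763.

\bibitem{gh}
  V. Guillemin, T.S. Holm,
  {\em GKM theory for torus actions with non-isolated fixed points},
  Int. Math. Res. Not., no. 40, (2004), 2105 -- 2124.

\bibitem{hirze}
  F. Hirzebruch, T. Berger, R. Jung,
  {\em Manifolds and modular forms},
  Aspects of Mathematics, E20, Vieweg, Braunschweig, 1992.

\bibitem{karshon}
  Y. Karshon,
  {\em Periodic Hamiltonian flows on four dimensional manifolds},
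  Mem. Amer. Math. Soc., {\bf 141}, no. 672, (1999).

\bibitem{li}
  H. Li,
  {\em The fundamental group of symplectic manifolds with Hamiltonian
    Lie group actions},
  J. Symplectic Geom., {\bf 4}, no. 3, (2006), 345 -- 372.

\bibitem{lp}
  N. Lindsay, D. Panov,
  {\em $S^1$-invariant symplectic hypersurfaces in dimension 6 and the
    Fano condition},
  J. Topol., {\bf 12}, no. 1, (2019), 221 -- 285. Numbering as in
  arXiv:1711.03126.

\bibitem{mcduff}
  D. McDuff, D. Salamon,
  {\em Introduction to symplectic topology},
  Second Edition, Oxford University Press, New York, 1998.

\bibitem{milnor}
  J. Milnor,
  {\em Morse theory},
  Annals of Mathematics Studies, {\bf 51}, Princeton University Press,
  Princeton, NJ, 1963.

\bibitem{ss}
  S. Sabatini, D. Sepe,
  {\em On topological properties of positive complexity one spaces},
  Transform. Groups, {\bf 27}, (2022), 723 -- 735, arXiv:1905.13041.

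\end{thebibliography}
\end{document}
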